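# Adaptive Two-Sided Assortment Optimization: Beating 1 − 1/e with One Round of Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching platform shows each customer an assortment of suppliers, and then lets each supplier choose among the customers who selected it. All choices follow Multinomial Logit (MNL) models. The platform may adapt its assortments to earlier choices, but the best known guarantees come from static policies, which ignore this information. For maximizing the number of matches, or any revenue that depends only on the supplier, the best known factor is $1-1/e$. Static policies cannot exceed this factor, and no policy can exceed it against the linear programs used so far. We break both barriers with a polynomial-time $(0.65-\epsilon)$-approximation of the optimal adaptive policy. Our policy observes feedback only once: it serves a random half of the customers, and then steers the other half away from suppliers that have already attracted a strong applicant. The analysis rests on a new compact relaxation and on an inequality showing that the correlations created by this steering cause no loss. We also obtain guarantees for pairwise revenues, although we do not improve the known factor $1/2$ for that problem in full generality.

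**Keywords:** assortment optimization, two-sided platforms, adaptivity, multinomial logit model.

## 1. Introduction

On platforms for freelancing, lodging and ride sharing, a transaction needs the consent of both parties. The platform only decides who sees whom. If many customers are shown the same supplier, most of their requests are wasted, while other suppliers receive none. Two-sided assortment optimization, introduced by Ashlagi et al. (2022), asks how assortments should be chosen to limit this congestion.

Feedback is the natural remedy. Once a supplier has a good applicant, later customers can be sent elsewhere. El Housni, Hennebelle and Torrico (2024) formalized such adaptive policies. They showed that, for match maximization, adaptivity is worth a factor of exactly $e/(e-1)$ in the worst case, and they gave an adaptive $1/2$-approximation. Under MNL choice, Ahmadnejadsaein and El Housni (2025) improved the factor to $1-1/e-\epsilon$, but with a static policy.

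Adaptivity is therefore known to be valuable, yet no efficient policy is known to guarantee any part of that value. In this paper, we show that one does, and that a single round of feedback suffices.

### 1.1 Model

We use the model of Ahmadnejadsaein and El Housni (2025), called *Adaptive Two-Sided Assortment with Revenues* (ATAR). There is a set $\mathcal C$ of $n$ customers and a set $\mathcal S$ of $m$ suppliers. A match between customer $i$ and supplier $j$ earns $r_{ij}\ge 0$.

The platform processes each customer once, in an order of its choice. It offers her an assortment of suppliers and observes which one she selects, if any. Both the order and the assortments may depend on all earlier observations. The customers who select supplier $j$ form its *backlog* $C_j$. Finally, each supplier is offered a subset of its backlog and selects at most one customer, which creates a match.

We write $\mathsf{OPT}$ for the largest expected revenue of any policy. A policy is *static* if it fixes all customer assortments before observing any choice. Revenues are *supplier-uniform* if $r_{ij}=r_j$ for all $i$. This case includes match maximization, which is the objective in most of the literature.

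**Challenges in Going Beyond $1-1/e$.** Both the algorithm and the benchmark have to change. Static policies cannot guarantee more than $1-1/e$ (Proposition 1 below). Moreover, on some instances $\mathsf{OPT}$ itself is only a $1-1/e$ fraction of the known LP bounds (Ahmadnejadsaein and El Housni 2025, Appendix D).

Adaptivity brings two further difficulties. First, a supplier is never simply taken or free, since its chance of matching grows gradually with its backlog. Second, withdrawing one supplier changes the choice probabilities of many customers at once. Their choices become positively correlated, so correlation-gap arguments no longer apply.

### 1.2 Main Results

**Algorithm for ATAR with Supplier-Uniform Revenues.** Our main result holds for arbitrary MNL weights on both sides.

**Theorem 1.** *For every $\epsilon>0$, there is a randomized polynomial-time policy with expected revenue at least $(0.65-\epsilon)\,\mathsf{OPT}$ on every instance of ATAR with supplier-uniform revenues. The policy processes the customers in two simultaneous batches.*

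Since $1-1/e<0.633$, this guarantee exceeds that of every static policy, whatever its running time. The next proposition confirms that the static barrier of El Housni, Hennebelle and Torrico (2024) is present under MNL choice.

**Proposition 1.** *There are MNL instances with unit revenues on which every static policy earns at most $(1-1/e+o(1))\,\mathsf{OPT}$.*

The proof of Theorem 1 has three ingredients.

- Our relaxation singles out one *leader* in each backlog. A constraint on leaders prevents the LP from coordinating selections that no policy can coordinate.
- The policy uses leaders as a signal for when to withdraw a supplier.
- Under MNL choice, the *reciprocal* of a selection probability is linear in the set of suppliers on offer. This lets us control the correlated second batch using first moments only.

**Algorithm for ATAR with Pairwise Revenues.** Let $r_{j,\min}$ and $r_{j,\max}$ be the smallest and largest positive revenues at supplier $j$. Let $w_{\min}$ be the smallest positive preference weight of any supplier.

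**Theorem 2.** *For every $\epsilon>0$ and arbitrary pairwise revenues, there is a randomized polynomial-time two-batch policy with approximation factor*
$$(0.65-\epsilon)\cdot\max\Big\{\min_{j}\frac{r_{j,\min}}{r_{j,\max}},\ \frac{w_{\min}}{1+w_{\min}}\Big\}.$$

Thus $1-1/e$ can be beaten for arbitrary revenues when suppliers rarely reject a lone applicant. When revenues and weights are both unrestricted, Theorem 2 does not improve on the known factor $1/2$.

### 1.3 Related Literature

**Two-Sided Assortment: Number of Matches.** Ashlagi et al. (2022) gave the first constant factor for static policies. Torrico, Carvalho and Lodi (2020) obtained $1-1/e$ against the best static policy. Aouad and Saban (2023) study online arrivals and exceed $1-1/e$ in certain structured regimes. Against the adaptive optimum on general MNL instances, the best previous factor is the $1-1/e-\epsilon$ of Ahmadnejadsaein and El Housni (2025).

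**Two-Sided Assortment: Pairwise Revenues.** Static policies achieve $1/2-\epsilon$ or $1/2$ in several variants of the model (Ahmadnejadsaein and El Housni 2025; Nissim, Segev and Torrico 2024, revised version; El Housni and Hennebelle 2026).

**Stochastic Matching.** The barrier $1-1/e$ has been crossed in query-commit matching (Derakhshan and Farhadi 2023) and in online stochastic matching (Yan 2024; Braverman et al. 2025). We borrow two ideas from this area. Our leader constraint is a one-tangent form of the subset constraints of Gamlath, Kale and Svensson (2019), similar in shape to a constraint of Jaillet and Lu (2014). Giving unsuccessful vertices a second round is also the strategy of Derakhshan and Farhadi (2023). These results do not apply to ATAR, where a customer is approached only once, with a whole assortment, and suppliers saturate gradually.

*Outline.* Section 2 collects two facts about MNL models. Sections 3 and 4 prove Theorems 1 and 2, and Section 5 concludes. Proposition 1 is proved in Appendix A.

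## 2. Preliminaries and Notation

*Customer Choice Model.* Offered $S\subseteq\mathcal S$, customer $i$ selects $j\in S$ with probability $u_{ij}/(1+\sum_{k\in S}u_{ik})$. Otherwise she takes the outside option. We use the following standard fact (Topaloglu 2013; Ahmadnejadsaein and El Housni 2025, Section 3.3).

**Lemma 1.** *Let $p\in\mathbb R_+^{\mathcal S}$ satisfy $\sum_kp_k\le1$ and $p_j\le u_{ij}(1-\sum_kp_k)$ for all $j$. In polynomial time, one can sample a random assortment from which customer $i$ selects each $j$ with probability exactly $p_j$.*

We call this *offering $p$* to customer $i$.

*Supplier Choice Model.* Offered $C\subseteq\mathcal C$, supplier $j$ selects $i\in C$ with probability $w_{ji}/(1+W_j(C))$, where $W_j(C)=\sum_{i\in C}w_{ji}$. With supplier-uniform revenues it is optimal to offer the whole backlog. This earns $r_jW/(1+W)$, where $W=W_j(C_j)$.

For $\pi\in[0,1]^{\mathcal C}$, define
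$$\mathrm{cov}_\pi(C)=1-\prod_{i\in C}(1-\pi_i).$$
This is the probability that $C$ contains an *acceptable* customer, when each $i$ is acceptable independently with probability $\pi_i$. MNL demand is nearly a finite mixture of such functions.

**Lemma 2.** *For $\epsilon\in(0,1/2)$, one can compute $O(\epsilon^{-1}\log\epsilon^{-1})$ pairs $(\beta_t,\tau_t)$ of positive numbers such that, for all $W\ge0$,*
$$(1-\epsilon)\frac{W}{1+W}\ \le\ \sum_t\beta_t\big(1-e^{-\tau_tW}\big)\ \le\ \frac W{1+W}.$$

The proof is in Appendix A. Define $\pi^{jt}_i=1-e^{-\tau_tw_{ji}}$, so that $1-e^{-\tau_tW_j(C)}=\mathrm{cov}_{\pi^{jt}}(C)$. For every $t$, the number $\pi^{jt}_i$ is nondecreasing in $w_{ji}$.

Irrational constants are evaluated to polynomially many bits. A positive $\mathsf{OPT}$ is at least $2^{-\mathrm{poly}}$ in the input length, so the resulting errors are absorbed in $\epsilon$.

## 3. A $(0.65-\epsilon)$-Approximation Algorithm for ATAR

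**Road Map.** Section 3.1 presents the relaxation and Section 3.2 the policy. Section 3.3 analyzes the second batch, which is the main step. Section 3.4 combines the two batches and proves Theorem 1.

### 3.1 An LP Relaxation with Leaders

The *leader* of a nonempty backlog $C_j$ is its member with the largest weight $w_{ji}$, with ties broken by index. The variable $\ell_{ij}$ is the probability that $i$ is the leader of $j$. The variable $z_{ij}$ is the probability that $i$ selects $j$ without being its leader. Write
$$x_{ij}=\ell_{ij}+z_{ij},\qquad A_i=1-\sum_jx_{ij}.$$
Let $\mathcal P$ be the set of nonnegative $(\ell,z)$ that satisfy
$$A_i\ge0,\qquad x_{ij}\le u_{ij}A_i\qquad\forall i,j,\tag{1}$$
$$\sum_i\ell_{ij}\le1\qquad\forall j,\tag{2}$$
$$\sum_i\Big(\ell_{ij}-\frac{u_{ij}}e\Big)^+\le1-\frac2e\qquad\forall j.\tag{3}$$

For $\lambda\in[0,1]$ and $\zeta\ge0$, define the concave piecewise linear function
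$$G(\lambda,\zeta)=\min\Big\{1,\ \min_{\gamma\in\{0,\frac12,1,2\}}\Big(1-e^{-\gamma}\big[(1+\gamma)(1-\lambda)-\zeta\big]\Big)\Big\}.$$
Our relaxation is
$$\max_{(\ell,z)\in\mathcal P}\ \sum_jr_j\sum_t\beta_t\,G\Big(\sum_i\ell_{ij}\pi^{jt}_i,\ \sum_iz_{ij}\pi^{jt}_i\Big).\tag{LP}$$
With auxiliary variables for the minima and positive parts, this is a linear program of polynomial size.

**Lemma 3.** *The value of (LP) is at least $(1-\epsilon)\,\mathsf{OPT}$.*

*Proof.* Let $(\ell,z)$ be the probabilities induced by an optimal policy.

*Feasibility.* For any assortment, customer $i$ selects $j$ with at most $u_{ij}$ times the probability of her outside option. Taking expectations gives (1). A backlog has at most one leader, which gives (2).

For (3), fix $j$ and $I\subseteq\mathcal C$, and let $U=\sum_{i\in I}u_{ij}$. Whatever the history, customer $i$ fails to select $j$ with probability at least $1/(1+u_{ij})\ge e^{-u_{ij}}$. Consider the indicator that no processed member of $I$ has selected $j$, multiplied by $e^{u_{ij}}$ for each processed $i\in I$. This product is a submartingale that starts at $1$. Hence $\mathbb P[C_j\cap I=\emptyset]\ge e^{-U}$, and
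$$\sum_{i\in I}\ell_{ij}\le1-e^{-U}\le1-\frac2e+\frac Ue.$$
The last inequality is the tangent bound at $U=1$. Taking $I=\{i:\ell_{ij}>u_{ij}/e\}$ gives (3).

*Objective value.* Fix $j$ and $t$, and write $\pi=\pi^{jt}$. For a realized backlog, let $\pi^*$ be the value of $\pi$ at its leader, and let $Z$ be the sum of $\pi_i$ over its other members. Both are $0$ for an empty backlog.

Every member satisfies $\pi_i\le\pi^*<1$, so $-\ln(1-\pi_i)\le\pi_i/(1-\pi^*)$. The tangent bound $e^{-g}\ge e^{-\gamma}(1+\gamma-g)$ then gives
$$1-\mathrm{cov}_\pi(C_j)\ \ge\ (1-\pi^*)\,e^{-Z/(1-\pi^*)}\ \ge\ e^{-\gamma}\big[(1+\gamma)(1-\pi^*)-Z\big].$$
We have $\mathbb E[\pi^*]=\sum_i\ell_{ij}\pi_i$ and $\mathbb E[Z]=\sum_iz_{ij}\pi_i$. Therefore $\mathbb E[\mathrm{cov}_\pi(C_j)]$ is at most the corresponding value of $G$. Lemma 2 completes the proof. ∎

The feasibility argument applies to any rule that picks one leader from each nonempty backlog. We use this in Section 4.

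### 3.2 Our Approximation Algorithm

Given $(\ell,z)\in\mathcal P$, set $f=e^{-1/2}$ and
$$E_{ij}=e^{-\ell_{ij}/2},\qquad \ell_{0j}=1-\sum_i\ell_{ij},\qquad a_i=0.07+0.43A_i,$$
$$T_{ij}=0.43\,\ell_{ij}+\min\{0.19\,\ell_{ij},\ 0.07\,u_{ij}\},\qquad h_{ij}=\min\Big\{T_{ij},\ \frac{0.43\,\ell_{ij}E_{ij}}f\Big\}.$$

**Algorithm 1 (Two-Batch Assortment).**

1. Declare each customer *early* or *late*, independently and with probability $1/2$ each.
2. Offer $(x_{ij})_{j\in\mathcal S}$ to each early customer $i$. If she selects $j$, she *flags* $j$ with probability $2(1-E_{ij})/x_{ij}$.
3. Give each supplier $j$ an independent *dummy flag* with probability $1-e^{-\ell_{0j}/2}$. A supplier is *open* if it has no flag, and *closed* otherwise.
4. For each late customer $i$, set
$$\omega_{ij}=0.43\,z_{ij}+h_{ij}\,\mathbf 1\{j\text{ is open}\},$$
and offer her the vector $p_{ij}=\omega_{ij}/(a_i+\sum_k\omega_{ik})$.
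5. Offer each supplier a revenue-maximizing subset of its backlog.

All random draws are independent. The flagging probability in Step 2 is at most $1$, because $2(1-E_{ij})\le\ell_{ij}\le x_{ij}$. Overall, customer $i$ flags $j$ with probability $1-E_{ij}$. Hence each supplier is open with probability exactly $f$.

Step 2 is implementable by (1) and Lemma 1. Step 4 is implementable because
$$\omega_{ij}\le0.43\,x_{ij}+0.07\,u_{ij}\le u_{ij}a_i,$$
which is equivalent to $p_{ij}\le u_{ij}(1-\sum_kp_{ik})$.

Closing suppliers frees choice probability, and Step 4 redistributes it to the open ones. A pair with $\ell_{ij}$ close to $u_{ij}$ cannot absorb more probability. Constraint (3) limits the total contribution of such pairs.

**Running time.** The algorithm solves one compact LP and applies Lemma 1 once per customer. Step 5 is a classical MNL assortment problem, which is solved by sorting.

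### 3.3 Analysis of the Second Batch

Fix a supplier $j$ and a vector $\pi\in[0,1]^{\mathcal C}$. We drop the index $j$ from $\ell_{ij},z_{ij},x_{ij},E_{ij},T_{ij},h_{ij}$. For the analysis, declare each customer $i$ acceptable with probability $\pi_i$, independently of everything else. Define the events

- $N$: no acceptable early customer selects $j$;
- $F$: the event $N$ occurs and $j$ is open.

**Lemma 4.** *Suppose $0\le y\le\min\{1,\sum_i\pi_i(T_i+0.43z_i)\}$. Conditional on $F$, the probability that no acceptable late customer selects $j$ is at most $e^{-y}$.*

We first introduce some notation and state two claims. We then prove the lemma, and finally the claims.

The *record* of a customer consists of her batch, her acceptability and, if she is early, her choice and flag. The event $F$ says that $j$ has no dummy flag, and that each record avoids the outcome "early, selects $j$, and flags $j$ or is acceptable." It is a product event, so records and dummy flags remain independent given $F$. In the rest of this subsection, all probabilities are conditional on $F$.

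The unconditional probability that record $i$ avoids the excluded outcome is at most $E_i$. Let $I_i$ indicate that $i$ is late and acceptable. Let $\xi_i$ be the supplier that $i$ flags, with $\xi_i=\emptyset$ if there is none. The events $I_i=1$ and $\xi_i=k$, for $k\ne j$, avoid the excluded outcome. Therefore
$$\iota_i:=\mathbb E[I_i]\ge\frac{\pi_i}{2E_i},\qquad \mathbb P[\xi_i=k]\ge1-E_{ik}\quad(k\ne j).\tag{4}$$

Let $O_{ik}$ indicate that $k$ has no dummy flag and no flag from any customer other than $i$. Define
$$\omega_i=h_i+0.43z_i,\qquad D_i=a_i+\omega_i+\sum_{k\ne j}\big(0.43z_{ik}+h_{ik}O_{ik}\big).$$
The variable $D_i$ does not depend on the record of $i$. A late customer flags no one, so she selects $j$ with probability $\omega_i/D_i$. Late customers choose independently given the records and dummy flags. The probability in Lemma 4 therefore equals
$$Q=\mathbb E\Big[\prod_i\Big(1-I_i\frac{\omega_i}{D_i}\Big)\Big].$$

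**Claim 1.** $Q\le\mathbb E\big[\prod_i(1-\iota_i\omega_i/D_i)\big]$.

**Claim 2.** *Let $d_i=\frac12+h_i-0.43\ell_i$. Then $\mathbb E[D_i]\le d_i$ and $\iota_i\omega_i/d_i\ge\pi_i(T_i+0.43z_i)$.*

*Proof of Lemma 4.* By Claim 2, we can choose numbers $0\le s_i\le\iota_i\omega_i/d_i$ with $\sum_is_i=y$. Let $M_i=d_i/D_i$, so that $\mathbb E[1/M_i]\le1$. By Claim 1,
$$Q\le\mathbb E\Big[\exp\Big(-\sum_is_iM_i\Big)\Big].$$
The numbers $s_i$ and $1-y$ are nonnegative and sum to one. By convexity of the exponential,
$$\exp\Big(-\sum_is_i(M_i-1)\Big)\ \le\ 1-y+\sum_is_ie^{1-M_i}\ \le\ 1-y+\sum_i\frac{s_i}{M_i},$$
where the second inequality uses $e^{M-1}\ge M$. The right-hand side has expectation at most $1$, however the $M_i$ are correlated. Hence $Q\le e^{-y}$. ∎

*Proof of Claim 1.* We replace $I_i$ by $\iota_i$ for one customer at a time. Fix $i$, and condition on the dummy flags and on all other records. Then $c=\omega_i/D_i$ is a constant. The product of the other factors, replaced or not, is a function $\Psi(\xi_i)$.

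A flag can only decrease the other denominators, and all factors are nonnegative. Hence $\Psi(\xi_i)\le\Psi(\emptyset)$. Since $I_i=1$ forces $\xi_i=\emptyset$,
$$\mathbb E[I_i\Psi(\xi_i)]=\iota_i\Psi(\emptyset)\ge\iota_i\,\mathbb E[\Psi(\xi_i)].$$
It follows that $\mathbb E[(1-cI_i)\Psi]\le\mathbb E[(1-c\iota_i)\Psi]$, so the replacement does not decrease the expectation. ∎

*Proof of Claim 2.* By (4) and independence, for $k\neq j$,
$$\mathbb E[O_{ik}]\le e^{-\ell_{0k}/2}\prod_{i'\ne i}E_{i'k}=\frac f{E_{ik}}.$$
The definition of $h_{ik}$ then gives $h_{ik}\mathbb E[O_{ik}]\le0.43\ell_{ik}$. Since $a_i+0.43\sum_kx_{ik}=\frac12$, we obtain $\mathbb E[D_i]\le d_i$.

For the second statement, let $K_i=2d_iE_i=E_i(1+2h_i-0.86\ell_i)$. By (4),
$$\frac{\iota_i\omega_i}{d_i}\ge\pi_i\,\frac{h_i+0.43z_i}{K_i}.$$
Since $h_i\le0.62\ell_i$, we have $K_i\le e^{-\ell_i/2}(1+0.38\ell_i)\le1$. It remains to show that $h_i/K_i\ge T_i$.

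If $h_i=T_i$, this is immediate. Otherwise $h_i=\theta\ell_iE_i$, where $\theta=0.43/f\approx0.70895$. Convexity gives $E_i-f\le(1-f)(1-\ell_i)$, and $\ell_i(1-\ell_i)\le\frac14$. Hence
$$\frac{h_i}{K_i}=\frac{\theta\ell_i}{1+2\theta\ell_i(E_i-f)}\ \ge\ \frac{\theta\ell_i}{1+\theta(1-f)/2}\ \ge\ 0.62\,\ell_i\ \ge\ T_i.\qquad∎$$

### 3.4 Proof of Theorem 1

For $\lambda\in[0,1]$ and $\zeta\ge0$, define
$$y(\lambda,\zeta)=\max\{0.5\lambda,\ 0.638\lambda-0.069\}+0.43\zeta,$$
$$H(\lambda,\zeta)=1-e^{-y-(\lambda+\zeta)/2}-(1-f)(1-\lambda)\big(1-e^{-y}\big),\qquad y=y(\lambda,\zeta).$$
We need one elementary inequality, which is proved in Appendix B.

**Lemma 5.** *If $0\le\lambda\le1$ and $0\le\zeta\le3(1-\lambda)$, then $H(\lambda,\zeta)\ge0.65\,G(\lambda,\zeta)$.*

The next proposition is the rounding guarantee. It holds for all vectors $\pi$ simultaneously.

**Proposition 2.** *Run Algorithm 1 on any $(\ell,z)\in\mathcal P$. For every supplier $j$ and every $\pi\in[0,1]^{\mathcal C}$,*
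$$\mathbb E[\mathrm{cov}_\pi(C_j)]\ \ge\ 0.65\;G\Big(\sum_i\ell_{ij}\pi_i,\ \sum_iz_{ij}\pi_i\Big).$$

*Proof.* We keep the notation of Section 3.3, but probabilities are now unconditional. Let
$$\lambda=\sum_i\ell_i\pi_i,\qquad \zeta=\min\Big\{\sum_iz_i\pi_i,\ 3(1-\lambda)\Big\}.$$
Since $G(\lambda,3(1-\lambda))=1$, it suffices to prove the bound $0.65\,G(\lambda,\zeta)$.

*Step 1: the first batch.* By independence,
$$\mathbb P[N]=\prod_i\Big(1-\frac{x_i\pi_i}2\Big)\le e^{-(\lambda+\zeta)/2}.\tag{5}$$
If $\lambda+\zeta\ge2.1$, then $1-\mathbb P[N]\ge1-e^{-1.05}>0.65$, and we are done. Assume from now on that $\lambda+\zeta<2.1$.

*Step 2: closing too early is rare.* The flags on $j$ are independent of each other and of acceptability. Represent them by independent exponential clocks with rates $\ell_i$, for $i\in\mathcal C\cup\{0\}$. Flag $i$ is present when its clock rings by time $1/2$.

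The rates sum to one. Hence $j$ is closed with probability $1-f$, and independently of this, the first clock to ring is $i$ with probability $\ell_i$. On $N\setminus F$, the first clock belongs to the dummy or to an unacceptable customer. Therefore
$$\mathbb P[N\setminus F]\le(1-f)\Big(\ell_0+\sum_i\ell_i(1-\pi_i)\Big)=(1-f)(1-\lambda).\tag{6}$$

*Step 3: Lemma 4 applies to $y=y(\lambda,\zeta)$.* By (1), $\ell_i\le u_{ij}$, so $T_i\ge0.5\ell_i$. Since $0.07\ge0.19/e$, we also have
$$T_i\ge0.62\ell_i-0.19\,(\ell_i-u_{ij}/e)^+.$$
Constraint (3) and $\lambda\le1$ now give
$$\sum_i\pi_iT_i\ \ge\ 0.62\lambda-0.051\ \ge\ 0.638\lambda-0.069.$$
Together, these bounds show that $y\le\sum_i\pi_i(T_i+0.43z_i)$.

It remains to check that $y\le1$. If $\lambda\le\frac12$, then $y=0.43(\lambda+\zeta)+0.07\lambda<0.94$. If $\lambda\ge\frac12$, then $y\le0.569+0.652(1-\lambda)<0.9$.

*Step 4: combining the batches.* By Lemma 4, the probability that $C_j$ contains no acceptable customer is at most
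$$\mathbb P[N\setminus F]+e^{-y}\,\mathbb P[F]\ =\ e^{-y}\,\mathbb P[N]+(1-e^{-y})\,\mathbb P[N\setminus F].$$
By (5) and (6), this is at most $1-H(\lambda,\zeta)$. Lemma 5 completes the proof. ∎

*Proof of Theorem 1.* Run Algorithm 1 on an optimal solution to (LP). By Lemma 2, its expected revenue is at least
$$\sum_jr_j\sum_t\beta_t\,\mathbb E[\mathrm{cov}_{\pi^{jt}}(C_j)].$$
By Proposition 2, this is at least $0.65$ times the value of (LP). By Lemma 3, it is at least $0.65(1-\epsilon)\,\mathsf{OPT}$. ∎

**Remark 1 (Arrival order).** The platform need not control the order. If customers arrive in uniformly random order, declare the first $B$ of them early, where $B\sim\mathrm{Binomial}(n,1/2)$. The guarantee still holds against the optimal policy that chooses its own order.

## 4. ATAR with Pairwise Revenues

*Proof of Theorem 2.* We give one policy for each term of the maximum, and use the policy with the larger term.

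*Bounded revenue ratio.* Set $w_{ji}=0$ whenever $r_{ij}=0$. This does not change the best revenue available from any backlog. Next, replace every remaining revenue at supplier $j$ by $r_{j,\min}$. No revenue increases, and the new optimum is at least $\min_j(r_{j,\min}/r_{j,\max})$ times $\mathsf{OPT}$. Theorem 1 applies to the new instance.

*Large supplier weights.* Let $\bar r_{ij}=r_{ij}\mathbf 1\{w_{ji}>0\}$, and solve
$$\max\Big\{\sum_{i,j}\bar r_{ij}\ell_{ij}\ :\ (\ell,0)\in\mathcal P\Big\}.$$
To see that this bounds $\mathsf{OPT}$, take an optimal policy and let the leader of each backlog maximize $\bar r_{ij}$. As in Lemma 3, the induced pair $(\ell,z)$ lies in $\mathcal P$, and so does $(\ell,0)$. The revenue from supplier $j$ is at most $\max_{i\in C_j}\bar r_{ij}$.

Run Algorithm 1 on an optimal solution. For $s\ge0$, apply Proposition 2 with $\pi_i=\mathbf 1\{\bar r_{ij}>s\}$. Since $G(\lambda,0)=\lambda$,
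$$\mathbb P\Big[\max_{i\in C_j}\bar r_{ij}>s\Big]\ \ge\ 0.65\sum_{i:\,\bar r_{ij}>s}\ell_{ij}.$$
Integrating over $s$ gives $\mathbb E[\max_{i\in C_j}\bar r_{ij}]\ge0.65\sum_i\bar r_{ij}\ell_{ij}$. Offering the maximizing customer alone earns at least a fraction $w_{\min}/(1+w_{\min})$ of this maximum, and Step 5 earns no less. ∎

## 5. Conclusion

We showed that adaptivity can be exploited efficiently in two-sided assortment optimization. With supplier-uniform revenues, one round of feedback yields a guarantee that no static policy attains.

We do not claim that $0.65$ is optimal. More batches should help, but the independence used in Section 3.3 is lost once second-batch selections also close suppliers. The main open question concerns unrestricted pairwise revenues. A supplier's revenue is then not a mixture of coverage functions, and we were unable to determine whether an adaptive policy can reach $1-1/e$.

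## Appendix A. Proofs from Sections 1 and 2

### A.1 Proof of Proposition 1

Take $m=n$, $r_{ij}=1$, $w_{ji}=n$ and $u_{ij}=u:=n^{-1/2}$.

*Static policies.* It suffices to consider deterministic assortments, since a randomized static policy is a mixture of these. Let $x_{ij}\le u$ be the selection probabilities, and let $X_j=\sum_ix_{ij}$. By concavity of $\ln(1-x)$,
$$\mathbb P[C_j=\emptyset]=\prod_i(1-x_{ij})\ge(1-u)^{X_j/u}.$$
Since $\sum_jX_j\le n$, convexity shows that the expected number of nonempty backlogs is at most
$$n\big(1-(1-u)^{1/u}\big)=(1-1/e+o(1))\,n.$$

*An adaptive policy.* Offer each customer all suppliers whose backlogs are empty. While at least $n^{3/4}$ of them remain, she takes the outside option with probability at most $n^{-1/4}$.

The final number of empty backlogs equals the number of customers who took the outside option. Either this number is below $n^{3/4}$, or every customer saw at least $n^{3/4}$ suppliers. Its expectation is therefore at most $2n^{3/4}$. A supplier with a nonempty backlog matches with probability at least $n/(n+1)$. Hence $\mathsf{OPT}\ge(1-o(1))\,n$. ∎

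### A.2 Proof of Lemma 2

If $\tau$ is exponential with mean $1$, then $\mathbb E[1-e^{-\tau W}]=W/(1+W)$. Fix a small $\eta>0$. If $\tau\in[\eta,1/\eta]$, let $\hat\tau$ be $\tau$ rounded down to the grid $\{\eta(1+\eta)^k:k\ge0\}$. Otherwise, let $\hat\tau=0$. Take the $\tau_t$ to be the positive values of $\hat\tau$, and the $\beta_t$ to be their probabilities.

The upper bound holds because $\hat\tau\le\tau$. On $[\eta,1/\eta]$, concavity shows that rounding loses at most a factor $1+\eta$. Elsewhere we use
$$1-e^{-\tau W}\le(1+\tau)\min\{1,W\}\le2(1+\tau)\frac W{1+W},$$
together with $\mathbb E\big[(1+\tau)\mathbf 1\{\tau\notin[\eta,1/\eta]\}\big]=O(\eta)$. The total relative loss is $O(\eta)$. Take $\eta$ to be a small multiple of $\epsilon$. ∎

## Appendix B. Proof of Lemma 5

Write $\delta=1-\lambda$, $\zeta=g\delta$ with $g\in[0,3]$, and $b=1-f\approx0.39347$. Then $G=1-\delta\,\psi(g)$, where $\psi$ is the upper envelope of $0$ and the tangents to $e^{-g}$ at $0,\frac12,1,2$. On $[0,3]$, the function $\psi$ is linear between consecutive points among
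$$g_0=0,\qquad g_1=\frac{1-1.5f}{1-f},\qquad g_2=g_1+\frac12,\qquad g_3=\frac{2e-3}{e-1},\qquad g_4=3.$$

*Step 1: reduction to five rays.* For fixed $\lambda$,
$$\frac{\partial^2H}{\partial\zeta^2}=e^{-y}\Big(0.43^2\,b\,\delta-0.93^2e^{-(\lambda+\zeta)/2}\Big)<0,$$
because $\lambda+\zeta\le3$. Thus $H-0.65G$ is concave in $\zeta$ between consecutive breakpoints. It suffices to prove, for each $g\in\{g_0,\dots,g_4\}$, that
$$\Delta_g(\delta):=H(1-\delta,g\delta)-0.65\big(1-\delta\psi(g)\big)\ \ge\ 0\qquad\text{for }\delta\in[0,1].$$

*Step 2: values at three points.* Direct evaluation gives the following table. The values of $\Delta_g$ are rounded down.

| | $g_0$ | $g_1$ | $g_2$ | $g_3$ | $g_4$ |
|---|---|---|---|---|---|
| $g$ | 0 | 0.22925 | 0.72925 | 1.41802 | 3 |
| $\psi(g)$ | 1 | 0.77075 | 0.46748 | 0.21410 | 0 |
| $\Delta_g(0)$ | 0.0066 | 0.0066 | 0.0066 | 0.0066 | 0.0066 |
| $\Delta_g(1/2)$ | 0.0249 | 0.0044 | 0.0040 | 0.0221 | 0.0833 |
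| $\Delta_g(1)$ | 0 | 0.0060 | 0.0404 | 0.0420 | 0.0034 |

The entry $\Delta_{g_0}(1)=0$ is exact.

*Step 3: curvature.* Along a ray, $y$ is affine in $\delta$ on each half of $[0,1]$. Its slope is $y'=0.43g-0.638$ on $[0,\frac12]$, and $y'=0.43g-0.5$ on $[\frac12,1]$. On each half,
$$\Delta_g''=e^{-y}\Big[b\,\big(\delta y'^2-2y'\big)-\Big(y'+\frac{g-1}2\Big)^2e^{-(\lambda+\zeta)/2}\Big].$$
For $g\le1$, we have $e^{-(\lambda+\zeta)/2}\ge f$. If $0<y'<2$, the bracket is negative. These observations give the following upper bounds on the bracket.

| | $\delta\in[0,1/2]$ | $\delta\in[1/2,1]$ |
|---|---|---|
| $g_0$ | $0.583-0.785$ | $0.492-0.606$ |
| $g_1$ | $0.482-0.518$ | $0.380-0.375$ |
| $g_2$ | $0.277-0.128$ | $0.161-0.062$ |
| $g_3$ | $0.023$ | $0$ |
| $g_4$ | $0$ | $0$ |

We always have $e^{-y}\le1$. For $g_2$ and $\delta\le\frac12$, we also have $y\ge0.4$, so $e^{-y}\le0.68$. Consequently, on each half, $\Delta_g''\le0$ for $g\in\{g_0,g_4\}$, and $\Delta_g''\le0.11$ for $g\in\{g_1,g_2,g_3\}$.

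*Step 4: conclusion.* For $g_0$ and $g_4$, the function $\Delta_g$ is concave on each half and nonnegative at the endpoints. For the other three rays, $\Delta_g$ lies above its chord minus $0.11\cdot(1/2)^2/8<0.0035$ on each half. All their endpoint values are at least $0.004$. Hence $\Delta_g\ge0$ in every case. ∎
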